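\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\varepsilon}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\md}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stability of multibreathers of any code, with a coupling threshold independent of the code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known stability theorems for multibreathers in Klein--Gordon lattices fix a finite code and let the coupling tend to zero. Those that allow holes between the excited sites are proved for chains with even potentials. We show that, on any lattice and below a coupling threshold independent of the code, the number of unstable Floquet multipliers of a time--reversible multibreather is exactly the index of a weighted Laplacian on the excited sites. For chains, under an explicit condition on the isolated oscillator, we compute this index for all codes at once. The potential may be non--symmetric, the holes may have any lengths, and infinitely many sites may be excited. We also obtain criteria for holes in any dimension, and an instability of dark breathers on rings whose threshold is inversely proportional to the size.
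\end{abstract}

\section{Introduction}

A multibreather is a periodic solution of a nonlinear lattice obtained by continuation from zero coupling, where each oscillator is either at rest or excited according to a code. Existence for all codes was proved in Ref.~\cite{MA94}, and the stability of one--site breathers in Refs.~\cite{A97,MS98}. The later work is reviewed in Ref.~\cite{CK19}.

The multibreather stability theorem (MST) of Archilla, Cuevas, S\'anchez--Rey and Alvarez \cite{ACSA03} decides stability from a first order perturbation matrix, provided that its zero eigenvalue is simple. This fails when holes, that is, oscillators at rest, disconnect the excited sites. Koukouloyannis and Kevrekidis \cite{KK09} counted the unstable multipliers for adjacent excited sites with the effective Hamiltonian of Ref.~\cite{AMS01}, and the two methods agree \cite{CKKA11}. The closest work to ours is that of Pelinovsky and Sakovich \cite{PS12}, who treated finite codes with holes in a chain. They assume an even potential and remark that a non--symmetric version can be formulated. Well separated breathers have also been studied, for even potentials and a truncation to finitely many harmonics \cite{PCKA22}.

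In the low coupling theorems the code is chosen first, and the admissible coupling depends on it. Thus there is no nonzero coupling at which they are known to hold for all codes. The difficulty is real: the relevant eigenvalues become arbitrarily small as the code or its holes grow, and can be overtaken by the neglected terms. Ref.~\cite{ACSA03} leaves the range of validity as an open question, and mentions a dark breather that becomes unstable unexpectedly early.

Here we replace the perturbation matrix by an exact one, and control the errors relative to the strength of each bond. Our main result, theorem~\ref{th:uniform}, gives the number of unstable multipliers of every finite or infinite code in a chain, on one interval of couplings. It needs a condition on the isolated oscillator, which holds for every potential above the phonon band and cannot be omitted in general. Three of the tools are classical: the half period factorization for Hill's equation \cite{MW66}, Krein's use of definite forms \cite{YS75}, and the count of signs for tridiagonal matrices with zero row sums \cite{S98,KK09}.

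Section~\ref{sec:notation} fixes the notation. The exact criterion is derived in section~\ref{sec:exact} and discussed in section~\ref{sec:comments}. Section~\ref{sec:chains} deals with chains, and section~\ref{sec:general} with other lattices. Examples, rings and dark breathers follow in sections~\ref{sec:applications} and \ref{sec:rings}. Two calculations are left to the appendices. Each theorem is stated at the end of its proof.

\section{Floquet theory and notation}
\label{sec:notation}

\subsection{The anticontinuous limit}

We study the equations
\begin{equation}
\ddot u_n+V'(u_n)+\ee\sum_m C_{nm}u_m=0,\qquad n\in\Lambda, \label{eq:kg}
\end{equation}
where $\Lambda$ is finite or countable, and $C$ is real and symmetric with $\sum_m|C_{nm}|\le c_0$ for all $n$. We put $A_{nm}=-C_{nm}$ for $n\ne m$ and $A_{nn}=0$. The distance $\dist(n,m)$ refers to the graph with edges $A_{nm}\neq0$. For the usual nearest--neighbor coupling, $A$ is the adjacency matrix. The potential is of class $C^3$, with $V'(0)=0$ and $V''(0)=1$.

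Let $u^0(t)=z_0+2\sum_{k\ge1}z_k\cos k\wb t$ be a nonconstant orbit of the isolated oscillator, with minimal period $T=2\pi/\wb$ and with its maximum at $t=0$. Let $T'$ be the derivative of the period with respect to the energy. We always assume
\begin{equation}
T'\neq0,\qquad \sin T\neq0. \label{eq:standing}
\end{equation}
The second condition keeps the multipliers $e^{\pm iT}$ of the oscillators at rest away from $\pm1$. The constant
\begin{equation}
\kappa=\frac{T'}{4}\int_0^T(\dot u^0)^2\,dt
\end{equation}
is positive for a soft potential and negative for a hard one.

A code is any nonzero $\sigma\in\{0,1,-1\}^\Lambda$. We set $u^\sigma_n(t)=0$, $u^0(t)$ or $u^0(t+T/2)$ for $\sigma_n=0$, $1$ or $-1$. The set $S=\{n:\sigma_n\neq0\}$ of excited sites may be infinite.

\emph{Unless we say otherwise, the constants $c$, the symbols $O(\cdot)$ and the smallness required of $\ee$ depend only on $V$, $u^0$ and $c_0$. They do not depend on the lattice or the code.} For operators, $O(\cdot)$ refers to the operator norm.

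The existence argument of Ref.~\cite{MA94} is uniform in this sense. On even $T$--periodic functions, $\partial_t^2+V''(u_n^\sigma)$ is invertible from $C^2$ to $C^0$ by (\ref{eq:standing}); see Appendix~\ref{app:single}. Only three such operators occur. The contraction principle therefore gives an even $T$--periodic solution $u$ of (\ref{eq:kg}) with
\begin{equation}
\sup_n\|u_n-u_n^\sigma\|_{C^2}=O(\ee), \label{eq:exist}
\end{equation}
unique in a ball of fixed radius. This is the multibreather of code $\sigma$.

\subsection{The Newton and Floquet operators}

Small perturbations of $u$ obey
\begin{equation}
\N_n\xi_n=\ee(A\xi)_n,\qquad \N_n=\partial_t^2+V''(u_n)+\ee C_{nn}. \label{eq:lin}
\end{equation}
The phase mode $\dot u$ is a bounded solution. The Floquet operator $\F$ maps $(\xi(0),\dot\xi(0))$ to $(\xi(T),\dot\xi(T))$ in $\ell^2(\Lambda)\oplus\ell^2(\Lambda)$, and the points of its spectrum are the multipliers. We denote by $\nu$ the number of multipliers with $|\lambda|>1$, counted with algebraic multiplicity. We put $\nu=\infty$ unless they are finitely many eigenvalues of finite multiplicity. \emph{Stable} means $\nu=0$.

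For a symmetric operator or a quadratic form, $n_+$ is the supremum of the dimensions of the subspaces on which it is positive definite.

\subsection{Time reversal}

We speak of the \emph{symmetric case} if $V$ is even and $u^0(t+T/2)=-u^0(t)$. Then $u(t+T/2)=-u(t)$ by uniqueness. We define a time $\tau$, an \emph{end condition} and a set $\K$ of harmonics as follows:
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Case & $\tau$ & End condition & $\K$\\ \hline
non--symmetric & $T/2$ & $\xi(\tau)=0$ & $1,2,3,\dots$\\
symmetric & $T/4$ & $\dot\xi(\tau)=0$ & $1,3,5,\dots$\\ \hline
\end{tabular}
\end{center}
In both cases $\dot u$ vanishes at $t=0$ and satisfies the end condition. The functions $\sin k\wb t$, $k\in\K$, do the same and form an orthogonal basis of $L^2(0,\tau)$. We put $J=\int_0^\tau(\dot u^0)^2dt$.

Let $\Phi=\left(\begin{smallmatrix}\ma&\mb\\ \mc&\md\end{smallmatrix}\right)$ be the propagator of (\ref{eq:lin}) from $0$ to $\tau$, and let $\dag$ denote the transpose. As $\Phi$ is symplectic, $\mc^\dag\ma$, $\mb\ma^\dag$ and $\md\mc^\dag$ are symmetric, and
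\[
\ma^\dag\md-\mc^\dag\mb=1,\qquad
\Phi^{-1}=\begin{pmatrix}\md^\dag&-\mb^\dag\\-\mc^\dag&\ma^\dag\end{pmatrix}.
\]
The coefficients of (\ref{eq:lin}) are even about $t=\tau$. With $\Theta=\diag(1,-1)$, the propagator from $0$ to $2\tau$ is therefore $M=\Theta\Phi^{-1}\Theta\Phi$. It follows that $M^{-1}=\Theta M\Theta$ and
\[
\tfrac12(M+M^{-1})=Y^\dag\oplus Y,\qquad Y=1+2\mc^\dag\mb=2\ma^\dag\md-1 .
\]
We have $\F=M$ in the non--symmetric case and $\F=M^2$ in the symmetric one. Let $f(\lambda)=(\lambda+\lambda^{-1}-2)/4$. Then
\begin{equation}
f(\F)=X^\dag\oplus X,\qquad X=PB, \label{eq:factor}
\end{equation}
where $X=(Y-1)/2$ or $X=Y^2-1$ respectively, and
\[
\begin{array}{lll}
P=\mc^\dag\ma, & B=\ma^{-1}\mb & \text{(non--symmetric case)},\\
P=4\,\mc^\dag\mb\,\ma^\dag\mc,\quad & B=\mc^{-1}\md\quad & \text{(symmetric case)}.
\end{array}
\]
The operators $P$ and $B$ are symmetric. A solution of (\ref{eq:lin}) satisfies the end condition if and only if
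\begin{equation}
\xi(0)=-B\,\dot\xi(0). \label{eq:B}
\end{equation}

At $\ee=0$ all these operators are diagonal. Appendix~\ref{app:single} shows that the inverses above exist, and that the diagonal entries are
\begin{equation}
(P_n,B_n)=\big(\kappa\,\ddot u_n^\sigma(0)^2/J,\;0\big)\quad(n\in S),\qquad
(P_n,B_n)=(\alpha,\beta)\quad(n\notin S), \label{eq:PB0}
\end{equation}
with $\alpha\beta=-\sin^2(T/2)\in(-1,0)$. By (\ref{eq:exist}) and Gronwall's inequality, the coupling changes $\Phi$ by $O(\ee)$. So the inverses persist, and $P$ and $B$ also change by $O(\ee)$.

\section{Multibreather stability}
\label{sec:exact}

\subsection{Reduction to the excited sites}

We label by $e$ and $r$ the blocks of the excited and rest sites. With $U_0=\diag(\ddot u_n(0)/\sqrt J)_{n\in S}$, we define the symmetric operator
\begin{equation}
Q=U_0\,(B_{ee}-B_{er}B_{rr}^{-1}B_{re})\,U_0\qquad\text{on }\ell^2(S). \label{eq:Q}
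\end{equation}
Appendix~\ref{app:decouple} proves that $X$ is similar to a direct sum $X_e\oplus X_r$ of symmetric operators,
\begin{equation}
X_e=\kappa\,\Gamma^\dag Q\,\Gamma,\qquad \Gamma=1+O(\ee),\qquad X_r=-\sin^2(T/2)+O(\ee). \label{eq:split}
\end{equation}
The error in $X_e$ is a congruence, so it cannot change the sign of any eigenvalue, however small.

Since $\F^{-1}=\Theta\F\Theta$, the spectrum of $\F$ is invariant under $\lambda\mapsto1/\lambda$. By (\ref{eq:factor}) and the spectral mapping theorem, $\lambda$ is a multiplier exactly when $f(\lambda)$ is in the spectrum of $X_e\oplus X_r$. For small $\ee$ this spectrum lies in $(-1,\infty)$. Values in $(-1,0]$ give $|\lambda|=1$, and each positive value gives a real pair $\lambda>1>1/\lambda>0$.

An isolated positive eigenvalue of $X_e$ of multiplicity $m$ has multiplicity $2m$ for $f(\F)$, and conversely. Its spectral subspace is the sum of those of $\F$ at $\lambda$ and $1/\lambda$. These are exchanged by $\Theta$, so each has dimension $m$. Hence $\nu=n_+(X_e)=n_+(\kappa Q)$.

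For finite $S$ we can also use Ostrowski's theorem \cite{HJ}. It states that each ordered eigenvalue of $\Gamma^\dag Q\Gamma$ is that of $Q$ times a factor between the extreme eigenvalues of $\Gamma^\dag\Gamma$. Here the factor is $1+O(\ee)$.

\subsection{The elements of $Q$}

Given $x\in\ell^2(S)$, consider Eq.~(\ref{eq:lin}) on $[0,\tau]$ with the end condition and with
\begin{equation}
\dot\xi_n(0)=x_n\ddot u_n(0)\quad(n\in S),\qquad \xi_n(0)=0\quad(n\notin S). \label{eq:bvp}
\end{equation}
Eliminating the rest components of $\dot\xi(0)$ from (\ref{eq:B}), we find that there is one solution in $\ell^2$, and that
\begin{equation}
(Qx)_n=-\ddot u_n(0)\,\xi_n(0)/J. \label{eq:Qx}
\end{equation}

Let $G_n$ be the inverse of $\N_n$ in $L^2(0,\tau)$ with the end condition, and with $\dot\xi(0)=0$ if $n\in S$ or $\xi(0)=0$ if $n\notin S$. At $\ee=0$ these self--adjoint problems have no kernel, by (\ref{eq:B}) and $\beta\neq0$. So for small $\ee$ the $G_n$ are uniformly bounded, also as maps into $C[0,\tau]$. For $n\in S$ put
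\begin{equation}
\varphi_n=\dot u_n-\ee G_n(A\dot u)_n=\dot u_n^\sigma+O(\ee). \label{eq:phi}
\end{equation}
This function satisfies $\N_n\varphi_n=0$, the end condition, and $\dot\varphi_n(0)=\ddot u_n(0)$. Problem (\ref{eq:bvp}) is thus equivalent to
\begin{equation}
\xi_n=x_n\varphi_n+\ee G_n(A\xi)_n, \label{eq:fixed}
\end{equation}
without the first term if $n\notin S$. This is a contraction both for square summable and for bounded sequences, and we solve it by its Neumann series.

Take for $x$ the unit vector at $i\in S$, and let $j\in S$, $j\ne i$. Green's identity gives
\[
\la\varphi_j,\N_j\xi_j\ra=\big[\varphi_j\dot\xi_j-\dot\varphi_j\xi_j\big]_0^\tau=\ddot u_j(0)\,\xi_j(0).
\]
With $G=\diag(G_n)$, the weights $w_{ij}=-Q_{ij}$ are therefore
\begin{equation}
w_{ij}=\frac{\ee}{J}\la\varphi_j,(A\xi)_j\ra
=\frac1J\sum_{m\ge1}\ee^m\big\la\varphi_j,[A(GA)^{m-1}]_{ji}\,\varphi_i\big\ra . \label{eq:w}
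\end{equation}
The terms with $m<\dist(i,j)$ vanish, so that
\begin{equation}
\sum_{j:\,\dist(i,j)\ge d}|w_{ij}|\le(c|\ee|)^d,\qquad d\ge1. \label{eq:decay}
\end{equation}
By absolute convergence, (\ref{eq:Qx}) extends to bounded $x$. For $x\equiv1$ the bounded solution of (\ref{eq:fixed}) is the phase mode, which vanishes at $t=0$. The rows of $Q$ thus sum to zero, and
\begin{equation}
\la x,Qx\ra=\sum_{\{i,j\}\subset S}w_{ij}(x_i-x_j)^2 . \label{eq:laplacian}
\end{equation}
We have proved:

\begin{theorem}[Exact MST]\label{th:exact}
Assume (\ref{eq:standing}). There is $\ee_0>0$, depending only on $V$, $u^0$ and $c_0$, such that the following holds for every lattice, every finite or infinite code and $|\ee|<\ee_0$.\\
a) All multipliers off the unit circle are real and positive.\\
b) $\nu=n_+(\kappa Q)$, where $Q$ is the Laplacian (\ref{eq:laplacian}) with the weights (\ref{eq:w}). In particular, the multibreather is stable if and only if $\kappa Q\le0$.\\
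c) If $S$ is finite and $q_m$ are the eigenvalues of $Q$, the $2|S|$ multipliers near $1$ are $e^{\pm i\theta_m}$, with $\sin^2(\theta_m/2)=-\kappa\,q_m\,(1+O(\ee))$.
\end{theorem}

\section{Comments}
\label{sec:comments}

\subsection{Bond coefficients}

For $k\in\K$ we define
\[
p_k=\frac{k^2z_k^2}{\sum_{m\ge1}m^2z_m^2},\qquad
\Delta_k=1+2\ee-k^2\wb^2,\qquad
r_k(\ee)=\frac{2}{\Delta_k\big(1+\sqrt{1-4\ee^2/\Delta_k^2}\,\big)} .
\]
The $p_k$ are the shares of the harmonics in the mean kinetic energy, and add up to one. We have $r_k=1/(\Delta_k-\ee^2r_k)$, so $\ee r_k$ is the decay factor per site of the $k$th harmonic in a linear chain. Also $r_k(\ee)=(1-k^2\wb^2)^{-1}+O(\ee)$, uniformly in $k$. For $d\ge1$ and $s=\pm1$ let
\begin{equation}
K_d^s(\ee)=\sum_{k\in\K}s^kp_k\,r_k(\ee)^{d-1},\qquad
K_d^s=K_d^s(0)=\sum_{k\in\K}\frac{s^k\,p_k}{(1-k^2\wb^2)^{d-1}} . \label{eq:K}
\end{equation}
Up to normalization, $K_d^+$ is the coefficient found in Ref.~\cite{PS12}.

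A shift by $T/2$ multiplies $z_k$ by $(-1)^k$. So if an operator $R$ multiplies $\sin k\wb t$ by $r_k(\ee)$, then
\begin{equation}
J^{-1}\la\dot u_j^\sigma,R^{d-1}\dot u_i^\sigma\ra=K_d^{\sigma_i\sigma_j}(\ee),\qquad i,j\in S. \label{eq:parseval}
\end{equation}
At $\ee=0$, the operator $G_n$ of a rest site is this $R$. Hence, if $\dist(i,j)=d$ and no shortest path from $i$ to $j$ meets another excited site, (\ref{eq:w}) gives
\begin{equation}
w_{ij}=\ee^d(A^d)_{ij}K_d^{\sigma_i\sigma_j}+O_d(\ee^{d+1}). \label{eq:leading}
\end{equation}
The constant in this error depends on $d$.

\subsection{The first order theory}

We have $K_1^+=1$ and $K_1^-=-\gamma$, where $\gamma$ is the symmetry coefficient of Ref.~\cite{ACSA03}. By (\ref{eq:decay}) and (\ref{eq:leading}), $Q/\ee$ tends to the perturbation matrix of that paper. Under (\ref{eq:standing}), its symmetric and non--symmetric MST are the first order of theorem~\ref{th:exact}, which itself needs no hypothesis on the kernel.

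\section{Chains with holes of any length}
\label{sec:chains}

Let $\Lambda$ be a finite or infinite interval of $\mathbb Z$, with $A$ its adjacency matrix and $C_{nn}=2$ at the interior sites. The ends, if any, may be free or fixed. We list the excited sites in increasing order as $n_l$. The \emph{bond} $l$ joins $n_l$ to $n_{l+1}$, and has length $d_l=n_{l+1}-n_l$ and sign $s_l=\sigma_{n_l}\sigma_{n_{l+1}}$. With $\rho=\max_{k\in\K}|r_k(\ee)|$, we put
\[
y_l=x_{n_{l+1}}-x_{n_l},\qquad g_l=\ee^{d_l}K_{d_l}^{s_l}(\ee),\qquad h_l=|\ee|^{d_l}\rho^{d_l-1}.
\]
For small $\ee$ we have $c^{-1}\le\rho\le c$ and $h_l\le|\ee|$. We need a version of (\ref{eq:leading}) whose error does not grow with $d$.

\subsection{Transmission through a hole}

The equations
\begin{equation}
R_n=(1-\ee^2G_nR_{n+1})^{-1}G_n, \label{eq:riccati}
\end{equation}
with $R_n=0$ beyond a right end, have a uniformly bounded solution by the contraction principle. Let $\xi$ solve (\ref{eq:fixed}) for the unit vector at $i\in S$, so that $\xi_i=\varphi_i+O(\ee)$. For $n>i$ it satisfies $\xi_n=\ee G_n(\xi_{n-1}+\xi_{n+1})$, and this system has only one bounded solution with given $\xi_i$. Since $R_n=G_n+\ee^2G_nR_{n+1}R_n$, that solution is $\xi_n=\ee R_n\xi_{n-1}$. For excited $j>i$, Eq.~(\ref{eq:w}) becomes
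\begin{equation}
w_{ij}=\frac{\ee^{j-i}}{J}\big\la\varphi_j,(1+\ee^2R_{j+1}R_j)\,R_{j-1}\cdots R_{i+1}\,\xi_i\big\ra . \label{eq:product}
\end{equation}

Suppose now that $i$ and $j=i+d$ are consecutive excited sites. For $i<n<j$ we write (\ref{eq:kg}) as
\[
(\partial_t^2+1)u_n=u_n-V'(u_n)-\ee(Cu)_n .
\]
By (\ref{eq:exist}), $|u_n-V'(u_n)|\le c|\ee||u_n|$. In the supremum norm, therefore,
\[
\|u_n\|\le c|\ee|\,(\|u_{n-1}\|+\|u_n\|+\|u_{n+1}\|).
\]
Summing over the hole and absorbing the interior terms on the left, we get $\sum_{i<n<j}\|u_n\|=O(\ee)$, for every $d$.

Let $G_\infty$ and $R_\infty$ multiply $\sin k\wb t$ by $1/\Delta_k$ and $r_k(\ee)$. They satisfy (\ref{eq:riccati}), and $\|R_\infty\|=\rho$. In the hole, $\|G_n-G_\infty\|\le c\|u_n\|$ by the resolvent identity. Thus $\delta_n=\|R_n-R_\infty\|$ satisfies
\[
\delta_n\le c\|u_n\|+c\,\ee^2\delta_{n+1}\quad(i<n<j),\qquad \delta_j\le c .
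\]
Summing again, $\sum_{i<n<j}\delta_n=O(\ee)$. Expanding the product about $R_\infty$ gives
\begin{equation}
\|R_{j-1}\cdots R_{i+1}-R_\infty^{d-1}\|
\le\rho^{d-1}\Big(\prod_{i<n<j}(1+\delta_n/\rho)-1\Big)\le c|\ee|\rho^{d-1}. \label{eq:hole}
\end{equation}
From (\ref{eq:phi}), (\ref{eq:parseval}), (\ref{eq:product}) and (\ref{eq:hole}) we obtain, for all lengths,
\begin{equation}
|w_{n_ln_{l+1}}-g_l|\le c|\ee|\,h_l . \label{eq:bond}
\end{equation}

\subsection{Distant pairs}

Let $i$ and $j$ be separated by $m\ge2$ bonds. In (\ref{eq:product}) we bound the factors of each hole by (\ref{eq:hole}), and the factor of each excited site by a constant. With $l$ running over those $m$ bonds,
\[
|w_{ij}|\le\prod_l(c\,h_l),\qquad (x_i-x_j)^2\le m\sum_ly_l^2 .
\]
Each bond lies between at most $m$ such pairs. In the coefficient of $y_l^2$ we keep $h_l$ and bound the other $h$'s by $|\ee|$. The contribution of all distant pairs to (\ref{eq:laplacian}) is then at most
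\[
\sum_lc\,h_ly_l^2\sum_{m\ge2}m^2(c|\ee|)^{m-1}
\]
in absolute value. Together with (\ref{eq:bond}), this gives a constant $c_1$ such that
\begin{equation}
\Big|\la x,Qx\ra-\sum_lg_l\,y_l^2\Big|\le c_1|\ee|\sum_lh_l\,y_l^2 . \label{eq:main}
\end{equation}
Each bond therefore carries only an error proportional to its own scale $h_l$, even when its neighbors are much stronger.

\subsection{The count}

We call the orbit $u^0$ \emph{regular} if:
\begin{itemize}
\item[(i)] the minimum of $|1-k^2\wb^2|$ over $\K$ is attained at a single $k_*$, and $z_{k_*}\ne0$;
\item[(ii)] $K_d^\pm\ne0$ for all $d\ge1$.
\end{itemize}
Under (i) there is $\vartheta<1$ with $|r_k(\ee)|\le\vartheta|r_{k_*}(\ee)|$ for all $k\ne k_*$ and all small $\ee$. Hence
\begin{equation}
\big|K_d^s(\ee)-s^{k_*}p_{k_*}r_{k_*}(\ee)^{d-1}\big|\le(\vartheta\rho)^{d-1}. \label{eq:dominant}
\end{equation}
Choose $d_0$ with $\vartheta^{d_0-1}\le p_{k_*}/2$. For $d\ge d_0$ the term $k_*$ fixes the sign of $K_d^s(\ee)$, and $|K_d^s(\ee)|\ge\frac12p_{k_*}\rho^{d-1}$. In particular, (ii) consists of finitely many conditions. For $d<d_0$ we use (ii) and continuity in $\ee$.

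For a regular orbit and small $\ee\ne0$ we conclude that every $g_l$ has the sign of $\ee^{d_l}K_{d_l}^{s_l}$, and that $h_l\le c|g_l|$. Eq.~(\ref{eq:main}) becomes
\begin{equation}
\sum_l\big(g_l-c|\ee g_l|\big)y_l^2\le\la x,Qx\ra\le\sum_l\big(g_l+c|\ee g_l|\big)y_l^2 . \label{eq:sandwich}
\end{equation}
For $c|\ee|<1$ the coefficients on both sides have the signs of the $g_l$.

The vectors $y$ that come from $x\in\ell^2(S)$ are dense in $\ell^2$. Indeed, a square summable vector orthogonal to all of them is constant, and vanishes at a first or last bond, so it is zero. After multiplication by $\kappa$, both outer forms in (\ref{eq:sandwich}) thus have $n_+=\#\{l:\kappa g_l>0\}$, and so does $\kappa Q$. The same argument applies to $-\kappa Q$, so for finite $S$ the kernel of $Q$ has dimension one. If moreover all $g_l$ have one sign, the min--max principle turns (\ref{eq:sandwich}) into relative bounds on the eigenvalues. With theorem~\ref{th:exact} we arrive at our main result.

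\begin{theorem}[Uniform MST]\label{th:uniform}
Assume (\ref{eq:standing}) and let $u^0$ be regular. There is $\ee_1>0$, depending only on $V$ and $u^0$, such that for every chain, every finite or infinite code and $0<|\ee|<\ee_1$:\\
a) The unstable multipliers are real, and their number is
\begin{equation}
\nu=\#\big\{\,l:\ \kappa\,\ee^{d_l}K_{d_l}^{s_l}>0\,\big\}. \label{eq:count}
\end{equation}
b) If $S$ is finite, the multiplier $1$ is exactly double.\\
c) If $S$ is finite and all $g_l$ have the same sign, theorem~\ref{th:exact}c holds with $q_m$ the eigenvalues of the tridiagonal matrix of the form $\sum_lg_l(x_{n_{l+1}}-x_{n_l})^2$.
\end{theorem}

Estimate (\ref{eq:main}) does not require regularity. For any orbit it gives $\nu=\#\{l:\kappa g_l>0\}$ whenever all the bonds satisfy $|g_l|>c_1|\ee|h_l$.

\section{Generalization to other lattices}
\label{sec:general}

\subsection{Finite codes}

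Let the lattice be connected and $S$ finite. In this subsection the constants may depend on the lattice and the code. The reduction goes order by order, as is done for discrete nonlinear Schr\"odinger lattices in Ref.~\cite{PKF05}.

Two excited sites are in the same \emph{$d$--cluster} if they are linked by a sequence of excited sites with steps of distance at most $d$. Let $E_d\subset\mathbb R^S$ consist of the vectors that are constant on each $d$--cluster, so that $E_0=\mathbb R^S$. Let $W_d$ be the orthogonal complement of $E_d$ in $E_{d-1}$. We define a symmetric operator $Q^{(d)}$ on $W_d$ by
\begin{equation}
\la x,Q^{(d)}x\ra=\sum_{\{i,j\}\subset S,\ \dist(i,j)=d}(A^d)_{ij}\,K_d^{\sigma_i\sigma_j}\,(x_i-x_j)^2 .
\end{equation}
For nearest--neighbor coupling, $(A^d)_{ij}$ is the number of shortest paths.

If $x\in W_m$ and $x_i\ne x_j$, then $i$ and $j$ are in different $(m-1)$--clusters. So $\dist(i,j)\ge m$, and in case of equality no shortest path between them meets another excited site. For unit vectors $x\in W_m$ and $x'\in W_{m'}$, Eqs.~(\ref{eq:decay}) and (\ref{eq:leading}) give
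\[
\la x,Qx'\ra=O(\ee^{\max(m,m')}),\qquad \la x,Qx\ra=\ee^m\la x,Q^{(m)}x\ra+O(\ee^{m+1}).
\]

Fix $d$, a real number $\mu$ and the sign $\eta$ of $\ee$. Rescale each $W_m$ by $|\ee|^{-\min(m,d)/2}$, and the constant vectors by $|\ee|^{-d/2}$. As $\ee\to0$, the form of $Q-\mu\ee^d$ tends to
\[
\bigoplus_{m<d}\eta^mQ^{(m)}\ \oplus\ \eta^d(Q^{(d)}-\mu)\ \oplus\ (-\eta^d\mu)\big|_{E_d}.
\]
Suppose that all the $Q^{(m)}$ are invertible, and that $\mu$ is neither zero nor an eigenvalue of $Q^{(d)}$. The limit is then nondegenerate, and by Sylvester's law it gives the number of eigenvalues of $Q$ below $\mu\ee^d$. Taking $\mu$ on both sides of an eigenvalue $q$ of $Q^{(d)}$, we find as many eigenvalues $\ee^d(q+o(1))$ of $Q$ as the multiplicity of $q$. Since $\sum_d\dim W_d=|S|-1$, only the zero eigenvalue of the phase mode remains. Therefore:

\begin{theorem}[Multiscale MST]\label{th:multi}
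Assume (\ref{eq:standing}). Consider a finite code on a connected lattice, with $Q^{(d)}$ invertible whenever $W_d\neq0$. As $\ee\to0$, each eigenvalue $q$ of $Q^{(d)}$ gives a pair of multipliers $e^{\pm i\theta}$ with $\sin^2(\theta/2)=-\kappa\,\ee^d(q+o(1))$. For small $\ee\ne0$,
\[
\nu=\sum_{d\ge1}n_+\big(\kappa\,\ee^dQ^{(d)}\big).
\]
\end{theorem}

The hypothesis of Ref.~\cite{ACSA03} corresponds to a single $1$--cluster. Section~\ref{sec:rings} shows that the threshold in theorem~\ref{th:multi} cannot be uniform over all lattices and codes.

\subsection{Extended codes}

A uniform threshold is recovered if the excited sites are well connected. Consider $\mathbb Z^D$ with nearest--neighbor coupling, and fix the sign of $\ee$. Let $d$ be the least distance between excited sites, and call \emph{links} the excited pairs at that distance. Suppose that $\kappa\ee^dK_d^{\sigma_i\sigma_j}<0$ on every link. Suppose also that any two excited sites at distance $m$ are joined by a path of at most $Lm$ links. Here the constants may depend on $D$, $d$ and $L$.

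Let $\mathcal E(x)=\sum_{\rm links}(x_i-x_j)^2$. By (\ref{eq:leading}), the links contribute at most $-c^{-1}|\ee|^d\mathcal E(x)$ to $\kappa\la x,Qx\ra$. For a pair at distance $m>d$, we bound $(x_i-x_j)^2$ by $Lm$ times the sum of the squared differences along its path. A given link is used by at most $(2Ldm+1)^{2D}$ such pairs. By (\ref{eq:decay}), these pairs contribute at most
\[
|\kappa|\sum_{m>d}(c|\ee|)^mLm\,(2Ldm+1)^{2D}\,\mathcal E(x)=O(|\ee|^{d+1})\,\mathcal E(x).
\]
Hence $\kappa Q\le0$ for small $\ee$, and we have:

\begin{theorem}[Extended codes]\label{th:extended}
Assume (\ref{eq:standing}). All finite or infinite codes in $\mathbb Z^D$ with the two properties above are stable for $0<|\ee|<\ee_2$, where $\ee_2>0$ depends only on $V$, $u^0$, $D$, $d$ and $L$.
\end{theorem}

\section{Applications}
\label{sec:applications}

\subsection{Explicit rules for chains}

Let $\wb>1$, so that $T/2<\pi$. On $(0,T/2)$ with Dirichlet conditions, the operator $\mathcal G=-(\partial_t^2+1)^{-1}$ has the positive kernel
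\[
\frac{\sin(\min(t,t'))\,\sin(T/2-\max(t,t'))}{\sin(T/2)} .
\]
By Parseval's identity, $(-1)^{d-1}K_d^+$ and $(-1)^{d-1}K_d^-$ are positive multiples of the scalar products of $\mathcal G^{d-1}\dot u^0$ with $\dot u^0(t)$ and with $\dot u^0(t+T/2)$. On this interval $\dot u^0(t)<0<\dot u^0(t+T/2)$. Therefore $K_d^s$ has the sign $s(-1)^{d-1}$. Moreover $k_*=1$, and $z_1\neq0$ because $\dot u^0\sin\wb t$ has constant sign there. Every orbit with $\wb>1$ is thus regular, for any potential.

Now let $2/5\le\wb^2<1$, or $1/5\le\wb^2<1$ in the symmetric case. Then $|r_k(0)|\le r_1(0)$ for all $k\in\K$, and
\begin{equation}
|K_d^s-s\,p_1r_1(0)^{d-1}|\le(1-p_1)\,r_1(0)^{d-1}. \label{eq:soft}
\end{equation}
If $p_1>1/2$, then $K_d^s$ has the sign $s$. The orbit is then regular, except at the lower end of the frequency range. Theorem~\ref{th:uniform} yields:

\begin{theorem}[Sign rules]\label{th:rules}
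Assume (\ref{eq:standing}) and $0<|\ee|<\ee_1$. In the cases below, for any code in a chain, $\nu$ is the number of bonds that violate the rule in the table.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Orbit & $\ee>0$ & $\ee<0$\\ \hline
hard, $\wb>1$ & $s_l=(-1)^{d_l-1}$ & $s_l=-1$\\
soft, $2/5<\wb^2<1$, $p_1>1/2$ & $s_l=-1$ & $s_l=(-1)^{d_l-1}$\\ \hline
\end{tabular}
\end{center}
In the symmetric case $2/5$ may be replaced by $1/5$.
\end{theorem}

\subsection{The Morse potential}

The potential $V(u)=\frac12(e^{-u}-1)^2$ is soft, and $k^2z_k^2=\zeta^k$ with $\zeta=(1-\wb)/(1+\wb)$ \cite{ACSA03}. Hence $p_k=(1-\zeta)\zeta^{k-1}$, and $p_1>1/2$ for $\wb>1/3$. Theorem~\ref{th:rules} applies for $2/5<\wb^2<1$, apart from $\wb=2/3$, which (\ref{eq:standing}) excludes.

Lower frequencies are also covered, with countably many exceptions. Condition (i) fails only when two harmonics tie. We have $K_1^+=1$ and $K_1^-=-\wb$. For $d\ge2$, $K_d^\pm$ is analytic in each interval $1/(k+1)<\wb<1/k$ and has a pole at its left end, so its zeros are isolated.

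For $2/13<\wb^2<1/4$ we have $k_*=2$ and $r_2>0$. By (\ref{eq:dominant}), $g_l\ge\frac12p_2h_l$ when $\ee>0$ and $d_l\ge d_0$, for both signs $s_l$. By (\ref{eq:main}), every code with such a bond is unstable for small $\ee>0$, whatever its signs. This has no analogue in the symmetric case, where $K_d^-=-K_d^+$.

\subsection{Two--site breathers: regularity cannot be omitted}

Take the Morse potential with $\wb^2=2/5$, where the first two harmonics tie. Consider two excited sites in antiphase at distance $d$ in a chain. By (\ref{eq:soft}), $K_d^-<0$. By theorem~\ref{th:multi}, each of these breathers is stable for small enough $\ee>0$.

Now fix a small $\ee>0$ with $c_1\ee<p_2$. Since $|\Delta_2|=\frac35-2\ee<\frac35+2\ee=\Delta_1$, the second harmonic alone attains $\rho$. Thus $K_d^-(\ee)/\rho^{d-1}\to p_2$ as $d\to\infty$ through odd values. By (\ref{eq:main}), the breather is unstable for all large odd $d$. At this frequency, therefore, formula (\ref{eq:count}) holds for each of these codes, but has no common threshold.

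\subsection{A three--site breather in the square lattice}

Excite the sites $(0,0)$, $(2,0)$ and $(1,1)$ of $\mathbb Z^2$ with signs $1,1,-1$. All distances equal $2$, so the first order matrix is zero. The weights in $Q^{(2)}$ are $K_2^+$ for the pair in phase and $2K_2^-$ for the other two pairs. The eigenvectors $(1,1,-2)$ and $(1,-1,0)$ have the eigenvalues
\[
6K_2^-\qquad\text{and}\qquad 2(K_2^++K_2^-)=4\sum_{k\ \rm even}\frac{p_k}{1-k^2\wb^2}.
\]
For the Morse potential with $2/5\le\wb^2<1$, $\wb\ne2/3$, both are negative. By theorem~\ref{th:multi}, this breather is stable at small coupling of either sign. The second eigenvalue is due entirely to the asymmetry of the potential.

\section{Rings and dark breathers. Size instabilities}
\label{sec:rings}

Consider a chain of $N\ge3$ sites with periodic boundary conditions, at least two excited sites, and a regular orbit. Its code lifts to a periodic code on $\mathbb Z$. By uniqueness, the multibreather and the solutions of (\ref{eq:fixed}) lift as well. The form of $Q$ on the ring is then the sum (\ref{eq:laplacian}) for the infinite chain, with $x$ periodic, $i$ in one period and $j>i$. The estimates of section~\ref{sec:chains} apply term by term. So (\ref{eq:sandwich}) holds over the bonds of the ring, but now $y$ ranges over the hyperplane $\sum_ly_l=0$.

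For a form $\sum_la_ly_l^2$ with all $a_l\neq0$, the vector $(1/a_l)$ is orthogonal to this hyperplane with respect to the form. The value of the form on that vector is $\sum_l1/a_l$. Restriction to the hyperplane thus lowers $n_+$ by one if this sum is positive, and preserves it if the sum is negative. It never lowers $n_+$ by more than one. For the two outer forms in (\ref{eq:sandwich}), multiplied by $\kappa$, we have $a_l=\kappa g_l(1+O(\ee))$. Therefore:

\begin{theorem}[Rings]\label{th:ring}
Assume (\ref{eq:standing}) and let $u^0$ be regular. There are $\ee_1,c_2>0$, independent of $N$ and of the code, with the following property. Let $0<|\ee|<\ee_1$, let $\nu_0$ be the count (\ref{eq:count}) over the bonds of the ring, and put
\[
\chi=\operatorname{sign}(\kappa)\,\frac{\sum_l1/g_l}{\sum_l1/|g_l|}.
\]
Then $\nu=\nu_0-1$ if $\chi>c_2|\ee|$, and $\nu=\nu_0$ if $\chi<-c_2|\ee|$. In all cases $\nu_0-1\le\nu\le\nu_0$.
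\end{theorem}

\emph{Dark breathers} show the effect of the size. Take the code $[\dots,1,1,0,1,1,\dots]$ with a hard potential, $\wb>1$ and $\ee>0$. There are $N-2$ bonds with $g_l=\ee$, and one across the hole with $g_l=\ee^2K_2^+(\ee)<0$. Hence $\nu_0=1$ and
\[
\chi=\frac{1-(N-2)\,\ee\,|K_2^+(\ee)|}{1+(N-2)\,\ee\,|K_2^+(\ee)|}.
\]
The dark breather is stable if $(N-2)\ee|K_2^+|<1-c\ee$, and has exactly one unstable multiplier if $(N-2)\ee|K_2^+|>1+c\ee$. For large $N$, stability is thus lost at
\begin{equation}
\ee_c=\frac{1+O(1/N)}{(N-2)\,|K_2^+|}, \label{eq:ec}
\end{equation}
although the first order MST predicts stability for every $N$.

This offers an explanation of the early instability mentioned in Ref.~\cite{ACSA03}. It is a harmonic bifurcation, found in Ref.~\cite{AACR02} at $\ee=0.022$ for the hard quartic potential with $\wb=1.2$. The size of that computation is not stated, but $N=21$ is used elsewhere in the same paper. With this size and only the first harmonic in $K_2^+$, Eq.~(\ref{eq:ec}) gives $0.44/19\approx0.023$. The comparison is only indicative, since we have not evaluated our constants.

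With free or fixed ends, a case left undecided in Ref.~\cite{ACSA03}, and in the infinite chain, theorem~\ref{th:rules} gives $\nu=1$ for this code for all $0<\ee<\ee_1$. The code $[\dots,1,1,0,-1,-1,\dots]$ is stable instead. In $\mathbb Z^D$ with $D\ge2$, a background in phase with one site at rest is stable, by theorem~\ref{th:extended} with $d=1$ and $L=2$.

\section{Summary and conclusions}

At low coupling, the unstable multipliers of a time--reversible multibreather are counted exactly by a Laplacian on its excited sites, and the threshold does not depend on the code or the lattice. For chains with a regular orbit the count is a sum over bonds, each decided by the sign of an explicit coefficient. One interval of couplings then serves for all codes, including infinite ones and those with unbounded holes. On rings a global correction appears, which makes the threshold of a dark breather decrease as $1/N$. In higher dimensions we have a criterion for finite codes with nondegenerate matrices $Q^{(d)}$, and a uniform sufficient condition for extended codes.

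The results concern spectral stability, and the thresholds have not been evaluated numerically. We have not treated the frequencies $\wb=2/k$. Nor have we treated the nonlinear couplings, inhomogeneous potentials and non--reversible solutions that the generalized MST of Ref.~\cite{ACSA03} covers at first order.

\appendix

\section{The isolated oscillator}
\label{app:single}

We prove (\ref{eq:PB0}). At a rest site, $\ma=\md=\cos\tau$ and $\mb=-\mc=\sin\tau$, and none of them vanishes by (\ref{eq:standing}). In the non--symmetric case $(\alpha,\beta)=(-\sin\tau\cos\tau,\ \tan\tau)$. In the symmetric case $(\alpha,\beta)=(4\sin^3\tau\cos\tau,\ -\cot\tau)$. In both, $\alpha\beta=-\sin^2(T/2)$.

At an excited site, embed $v=u_n^\sigma$ in the family $v(t;H)$ of even orbits of energy $H$. Differentiating $V(v(0;H))=H$ gives $\partial_Hv(0)=-1/\ddot v(0)$. The solutions of the linearized equation with initial data $(1,0)$ and $(0,1)$ are therefore $-\ddot v(0)\,\partial_Hv$ and $\dot v/\ddot v(0)$.

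For $\tau=T/2$ we differentiate $\dot v(T(H)/2;H)=0$ and use $\ma\md-\mb\mc=1$:
\[
\mb=0,\qquad \md=\frac{\ddot v(\tau)}{\ddot v(0)},\qquad \ma=\frac1\md,\qquad \mc=\frac{T'}2\,\ddot v(0)\,\ddot v(\tau).
\]
Thus $B_n=0$ and $P_n=\frac12T'\ddot v(0)^2=\kappa\,\ddot v(0)^2/J$. This calculation holds for any potential. As $\mc\ne0$, the linearized equation has no nonzero even $T$--periodic solution, which is the invertibility used for (\ref{eq:exist}).

In the symmetric case, with $\tau=T/4$, we differentiate $v(T(H)/4;H)=0$ and use $\ddot v(\tau)=0$:
\[
\md=0,\qquad \mb=\frac{\dot v(\tau)}{\ddot v(0)},\qquad \mc=-\frac1\mb,\qquad \ma=\frac{T'}4\,\ddot v(0)\,\dot v(\tau).
\]
Thus $B_n=0$ and $P_n=4\ma/\mb=T'\ddot v(0)^2=\kappa\,\ddot v(0)^2/J$.

\section{Separation of the excited and rest blocks}
\label{app:decouple}

We prove (\ref{eq:split}). For invertible $U$, the substitution
\[
(P,B)\mapsto\big(U^{-1}P(U^\dag)^{-1},\ U^\dag BU\big)
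\]
preserves symmetry and changes $PB$ by a similarity. We apply it with
\[
U=\begin{pmatrix}U_0&0\\-B_{rr}^{-1}B_{re}U_0&1\end{pmatrix}.
\]
By (\ref{eq:PB0}) and (\ref{eq:Q}), we may then assume
\[
P=\diag(\kappa,\alpha)+O(\ee),\qquad B=Q\oplus B_{rr},\qquad Q=O(\ee),\qquad B_{rr}=\beta+O(\ee).
\]

Consider the equation
\[
Z=(P_{rr}B_{rr})^{-1}\big[ZQ\,(P_{ee}+P_{er}B_{rr}Z)-P_{re}\big]
\]
for an operator $Z$ from the excited to the rest block. On the unit ball the right side is $O(\ee)$ and has Lipschitz constant $O(\ee)$, so there is a solution $Z=O(\ee)$. The equation says that
\[
PB\,(x,ZQx)=(x',ZQx'),\qquad x'=(P_{ee}+P_{er}B_{rr}Z)\,Qx .
\]
Thus the graph $\mathcal S=\{(x,ZQx)\}$ is invariant under $PB$.

Let $\mathcal R=P\mathcal S^\perp=\{P(-QZ^\dag y,\,y)\}$. For $v\in\mathcal S$ and $v'\in\mathcal R$ we have
\[
\la v,P^{-1}v'\ra=0,\qquad \la v,Bv'\ra=\la PBv,P^{-1}v'\ra=0 .
\]
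The operator
\[
U_1(x,y)=(x,ZQx)+\alpha^{-1}P(-QZ^\dag y,\,y)
\]
is $1+O(\ee)$, hence invertible, and it makes both forms block diagonal:
\[
U_1^\dag P^{-1}U_1=\kappa^{-1}M_e\oplus\alpha^{-1}M_r,\qquad
U_1^\dag BU_1=(Q+QEQ)\oplus B_r .
\]
Here $M_e$ and $M_r$ are symmetric and equal to $1+O(\ee)$, $B_r=\beta+O(\ee)$ is symmetric, and $E=Z^\dag B_{rr}Z$. It follows that $PB$ is similar to the direct sum of
\[
X_e=\kappa\,M_e^{-1/2}(Q+QEQ)M_e^{-1/2},\qquad
X_r=\alpha\,M_r^{-1/2}B_rM_r^{-1/2}=\alpha\beta+O(\ee).
\]

Finally, define $\Gamma_1=(1+EQ)^{1/2}$ by the binomial series. Term by term, $\Gamma_1^\dag Q=Q\Gamma_1$, and so $\Gamma_1^\dag Q\Gamma_1=Q+QEQ$. Eq.~(\ref{eq:split}) follows with $\Gamma=\Gamma_1M_e^{-1/2}$. Only operator norms have been used, so no constant depends on the size of the blocks.

\end{document}
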